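\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ind}{{\rm ind}}
\newcommand{\crit}{{\rm cr}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbb{Z}}
\newenvironment{proof}[1][Proof.]{\par\noindent{\sc #1}\ }{\hfill$\Box$\par\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{Two closed geodesics on a pinched Finsler\\
$2$-sphere: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rademacher's theorem on two closed geodesics of a
positively pinched Finsler $2$-sphere, including both length bounds and the
simplicity of the shorter geodesic. The proof is an induction on the degree in
the ordinary mod~$2$ homology of the free loop space. It needs neither index
iteration theory nor equivariant Morse theory.

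\medskip\noindent
2020 MSC classification: {\sc 53C22; 53C60; 58E10}
\end{abstract}

\section{Introduction}

Let $F$ be a Finsler metric on $S^2$ with flag curvature $K$ and
{\em reversibility} $\la=\max\{F(-X)\,;\,F(X)=1\}$. We write $L(c)$ for the
length of a curve $c$ and $c^m$ for the $m$-fold cover of a closed curve.
Geodesics are always non-constant. As in \cite{Ra07} and \cite{BL}, orientation
counts: two closed geodesics are {\em geometrically distinct} unless they are,
up to the choice of initial points, covers $c^m$, $m\ge1$, of one closed
geodesic $c$. Rademacher extended Klingenberg's length estimate to
non-reversible metrics. For the $2$-sphere his result reads as follows.

\begin{thm}{\rm (\cite[Thm.~4]{Ra04}, \cite[Prop.~1]{Ra08})}
\label{thm:loop}
If $0<K\le1$, then every geodesic loop on $(S^2,F)$ has length at least
$\pi(1+1/\la)$.
\end{thm}

From it he derived the theorem which is the subject of this note.

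\begin{thm}{\rm (\cite[Thm.~2]{Ra07})}
\label{thm:main}
Suppose that $\left(\frac{\la}{\la+1}\right)^2<\delta\le K\le1$. Then
$(S^2,F)$ carries geometrically distinct closed geodesics $c_1,c_2$ such that
$c_1$ is simple, $L(c_1)\le L(c_2)$, and
$$
L(c_1)\le\frac{2\pi}{\sqrt\delta}\,,\qquad
L(c_2)\le\frac{\pi}{\sqrt\delta}
\left(\frac{1}{\sqrt\delta\,\frac{\la+1}{\la}-1}+3\right).
$$
\end{thm}

The proof in \cite{Ra07} takes place in the quotient of the free loop space by
the circle action. This space has two independent rational homology classes in
each odd degree $\ge3$, and the covers of a single geodesic are too few to
produce them. To bound the contribution of a degenerate cover, that proof uses
$S^1$-critical groups, the bound on the nullity, the average index, and Bott's
iteration formula with a discussion of the normal forms of the Poincar\'e map.
Later Bangert and Long \cite{BL} obtained two closed geodesics for every
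Finsler metric on $S^2$ by a longer analysis of the same kind. Harris and
Paternain \cite{HP} showed with holomorphic curves that a pinched metric has
two or infinitely many. These two theorems contain no length bounds.

We keep Rademacher's idea that two classes in each odd degree are too many for
one geodesic, but we work with ordinary homology and treat one degree at a
time. By induction, a class of degree $j$ can only be carried by a cover of
index $\ge j$. A cover which does so, degenerate or not, carries only one
independent class of degree $j$ and no class of higher odd degree. This makes
all the tools just listed unnecessary. The only information needed about indices is a
lower bound obtained from trigonometric polynomials. The induction gives the
following statement.

\begin{thm}
\label{thm:second}
Suppose that $K\ge1$, and let $c$ be a shortest closed geodesic of $(S^2,F)$.
Then $L(c)\le2\pi$. If $N$ is a positive odd integer with
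$N L(c)>(N+1)\pi$, then some closed geodesic of length at most $(N+1)\pi$ is
geometrically distinct from $c$.
\end{thm}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:loop}
and~\ref{thm:second} by rescaling, see Section~\ref{sec:main}. In
Section~\ref{sec:loop} we also prove Theorem~\ref{thm:loop}, so that no result
of \cite{Ra04,Ra07,Ra08} is assumed.

\begin{rem}\rm
\begin{itemize}
\item[(a)] The bound $(N+1)\pi$ in Theorem~\ref{thm:second} is optimal for
each odd $N\ge3$. For irrational $\la>1$ the Katok metric with $K=1$ has just
two prime closed geodesics, of lengths $\pi(1+1/\la)$ and $\pi(1+\la)$,
cf.~\cite{Zi83,Ra04}. The hypothesis on $N$ then says $\la<N$, and we can let
$\la$ tend to $N$.
\item[(b)] The ingredients have well-known antecedents. For isolated critical
orbits, the principle behind Lemma~\ref{lem:circle} belongs to Gromoll--Meyer
theory \cite{GM}, cf.~\cite[Lem.~3.10(i)]{BL} and \cite[Lem.~4]{Ra07}. Dong and
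Duan \cite{DD} have recently applied it to the shortest closed geodesic of a
pinched sphere of higher dimension. We prove the case we need directly, without
an isolation hypothesis. Lemma~\ref{lem:value}(b) is a case of
\cite[Thm.~2]{Ra22}. The proof of Theorem~\ref{thm:loop} combines Synge's
argument with Klingenberg's lifting of short curves \cite[ch.~2.6]{Kl}, as does
\cite{Ra04}, but avoids the cut locus. The main contribution of this note is
the induction in Section~\ref{sec:main}.
\end{itemize}
\end{rem}

\section{Critical Point Theory on the Free Loop Space}
\label{sec:critical}

Homology is singular homology with coefficients in $\z_2$. For the second
variation formula, the Gauss lemma and conjugate points in Finsler geometry we
refer to \cite{BCS}. On the space $\La$ of $H^1$-curves
$\gamma:\R/\z\to S^2$ we consider
$$
f(\gamma)=\Big(\int_0^1F^2(\gamma'(t))\,dt\Big)^{1/2}.
$$
We have $L(\gamma)\le f(\gamma)$, with equality for curves of constant speed.
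For $X\subset\La$ we put $X^{<a}=X\cap\{f<a\}$.

We use the usual finite-dimensional approximation, see \cite[\S16]{Mi} and, for
Finsler metrics, \cite[Sect.~3]{BL}. Given $R>0$ and a sufficiently large $n$,
the closed geodesic polygons in $\La^{<R}$ with vertices at the times $k/n$
form a $2n$-dimensional manifold $P$. There is a deformation retraction of
$\La^{<R}$ onto $P$ which does not increase $f$, and $P\cap\{f\le a\}$ is
compact for $a<R$. On $P\cap\{f>0\}$ the function $f$ is $C^1$, and its
critical points are the closed geodesics of length $<R$. Near such a geodesic
$c$ it is smooth, and its Hessian has the Morse index $\ind(c)$ of the second
variation of energy. We always take $R$ larger than the levels under
discussion.

\begin{lem}
\label{lem:index}
Let $c$ be a closed geodesic. If $K>0$, then $\ind(c)\ge1$. If $K\ge1$ and
$L(c)>2k\pi$ for an integer $k\ge0$, then $\ind(c)\ge2k+1$.
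\end{lem}

\begin{proof}
Parametrize $c$ by arc length and put $T=L(c)$. Since $S^2$ is orientable, $c$
has a periodic parallel unit normal field $e$. The index form on the fields
$ue$, with $u$ a $T$-periodic function, is $\int_0^T(u'^2-Ku^2)\,dt$. For the
first claim take $u=1$. For the second take the $(2k+1)$-dimensional space of
$T$-periodic trigonometric polynomials of degree $\le k$. Its non-zero elements
satisfy $\int u'^2\le(2k\pi/T)^2\int u^2<\int u^2$.
\end{proof}

The topological input is classical.

\begin{lem}{\rm (\cite{Zi77})}
\label{lem:betti}
$\dim H_1(\La)=1$, and $\dim H_j(\La)=2$ for $j\ge2$.
\end{lem}

\begin{proof}
For completeness we give an argument in the manner of Frankel \cite{Fr}. Take
the round metric and $X=P\cap\{f\le(2k+1)\pi\}$. On $X$ the function $f^2$ is
Morse--Bott. Its critical manifolds are the sphere of point curves and, for
$1\le m\le k$, the manifold $\R P^3$ of $m$-fold great circles, of index
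$2m-1$. So the Betti numbers of $X$ are at most the coefficients of
$$
1+t^2+(1+t+t^2+t^3)(t+t^3+\dots+t^{2k-1}),
$$
whose sum is $4k+2$. The reflection in the equator acts on $X$ and fixes
exactly the polygons in the equator. These form $2k+1$ components, given by the
winding number, each homotopy equivalent to a circle. By the Smith--Floyd
inequality \cite{Fl}, the sum of the mod~$2$ Betti numbers of $X$ is at least
that of the fixed set, which is $4k+2$. Hence all the bounds are attained. The
critical manifolds outside $X$ have index $>2k$, so $H_j(X)\cong H_j(\La)$ for
$j<2k$.
\end{proof}

The {\em critical value} of a non-zero class $\xi\in H_j(\La)$ is
$$
\crit(\xi)=\inf\{a\,;\ \xi\mbox{ is represented by a cycle in }\La^{<a}\}.
$$
Since cycles have compact support, $\xi$ is not represented in
$\La^{<\crit(\xi)}$.

\begin{lem}
\label{lem:value}
Let $j$ be odd, $0\ne\xi\in H_j(\La)$ and $\kappa=\crit(\xi)$.
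\begin{itemize}
\item[(a)] There is a closed geodesic of length $\kappa$. If an open set
$U\subset P$ contains all closed geodesics of this length, then $\xi$ is
represented in $P^{<\kappa}\cup U$.
\item[(b)] If $K\ge1$, then $\kappa\le(j+1)\pi$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Short curves can be contracted simultaneously to their initial points, and
$H_j(S^2)=0$. Hence $\kappa>0$. By the deformation lemma for $C^1$ functions
\cite[ch.~II.3]{St}, the set $P^{<\kappa+\epsilon}$ can be deformed into
$P^{<\kappa}\cup U$ for some $\epsilon>0$. This proves the second claim. The
first follows, since otherwise we could take $U=\emptyset$.

(b) Suppose that $\kappa-2\epsilon>(j+1)\pi$ for a small $\epsilon>0$. By
Lemma~\ref{lem:index}, all critical points in the compact set
$A=P\cap\{|f-\kappa|\le2\epsilon\}$ have index $>j$. Choose a Morse function
$g$ on $P$ with $|g-f|<\epsilon/2$ and with regular values
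$\kappa\pm\epsilon$. If $g$ is sufficiently $C^1$-close to $f$ on $A$ and
$C^2$-close to $f$ near these critical points, then the critical points of $g$
in $A$ also have index $>j$, cf.~\cite[\S22]{Mi}. So $\{g\le\kappa+\epsilon\}$
arises from $\{g\le\kappa-\epsilon\}$ by attaching cells of dimension $>j$. The
class $\xi$ is represented in the first set, hence in the second. This is
impossible, since the second set lies in $P^{<\kappa}$.
\end{proof}

The next lemma is all the local theory we need. We write $S^1.c$ for the
embedded circle in $P$ obtained by shifting the initial point of a closed
geodesic $c$.

\begin{lem}
\label{lem:circle}
Let $j$ be odd, $0\ne\xi\in H_j(\La)$ and $\kappa=\crit(\xi)$. Suppose that the
closed geodesics of length $\kappa$ form a single circle $O=S^1.c$, and that
$\ind(c)\ge j$.
\begin{itemize}
\item[(a)] If another class $\eta\in H_j(\La)$ has critical value $\kappa$,
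then $\crit(\xi+\eta)<\kappa$.
\item[(b)] No class of odd degree $>j$ has critical value $\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
Put $i=\ind(c)$ and choose a Riemannian metric on $P$. The normal bundle of $O$
splits as $V'\oplus V$, where $V$ is the rank $i$ bundle of negative
eigenspaces of the Hessian of $f$. We use tubular coordinates
$(b,v)\in V'\oplus V$ near $O$. Fix $r>0$ so small that $\partial_v^2f$ is
negative definite for $|b|,|v|\le r$. When $b$ lies on the zero section,
$f(b,\cdot)$ has the strict maximum $\kappa$ at $v=0$. So there is
$s\in(0,r)$ with
$$
f(b,v)<\min\{\kappa,f(b,0)\}\qquad\mbox{for }|b|<s,\ |v|=r.
$$
Let $U=\{|b|<s,\ |v|<r\}$. On each disc $b={\rm const}$ of $U$ the strictly
concave function $f$ has a unique maximum point, which depends smoothly on $b$
by the implicit function theorem. These points form a manifold $W$
diffeomorphic to $\{|b|<s\}$, hence homotopy equivalent to a circle. Along each
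segment from a maximum point to the boundary of its disc, $f$ decreases and
ends below $\kappa$. Taking these segments as rays, we identify $U$
homeomorphically with a vector bundle of rank $i$ over $W$.

Let $Z=W\setminus W^{<\kappa}$. Fibrewise multiplication by $t\ge1$ maps each
of the open sets $U^{<\kappa}\subset U\setminus Z$ into itself. For large $t$
it maps any given compact subset of $U\setminus Z$ into $U^{<\kappa}$. Hence
$H_*(U\setminus Z,U^{<\kappa})=0$. Together with excision and the Thom
isomorphism this gives
$$
G_k:=H_k(P^{<\kappa}\cup U,P^{<\kappa})\cong H_k(U,U^{<\kappa})
\cong H_k(U,U\setminus Z)\cong H_{k-i}(W,W^{<\kappa}).
$$

By Lemma~\ref{lem:value}(a), a class of odd degree $k$ with critical value
$\kappa$ is represented by a cycle in $P^{<\kappa}\cup U$. The image of this
cycle in $G_k$ is non-zero, because the class is not represented in
$P^{<\kappa}$. In particular $G_j\ne0$. Since $j\le i$, this forces $j=i$ and
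$H_0(W,W^{<\kappa})\ne0$. But $W$ is connected, so $W^{<\kappa}$ is empty and
$$
G_k\cong H_{k-j}(S^1)\qquad\mbox{for all }k.
$$
Thus $G_k=0$ for $k\ge j+2$, which proves (b). Moreover $G_j\cong\z_2$, so the
cycles representing $\xi$ and $\eta$ have the same image in $G_j$. Their sum is
therefore homologous to a cycle in $P^{<\kappa}$, which proves (a).
\end{proof}

\section{Proof of Theorems~\ref{thm:second} and~\ref{thm:main}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:second}.]
By Lemmas~\ref{lem:betti} and~\ref{lem:value} with $j=1$ there is a closed
geodesic of length $\le2\pi$. So a shortest one $c$ exists by compactness, and
$L:=L(c)\le2\pi$.

Let $NL>(N+1)\pi$, so that $L>\pi$. Assume that every closed geodesic of
length $\le(N+1)\pi$ lies on one of the circles $S^1.c^m$. For odd $j\le N$ let
$C_j$ be the set of critical values of the non-zero classes in $H_j(\La)$. It
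is not empty. By Lemma~\ref{lem:value} each of its elements has the form
\begin{equation}
\label{eq:values}
mL\le(j+1)\pi\,,\qquad\mbox{and hence }1\le m\le j.
\end{equation}
The closed geodesics of this length form the single circle $S^1.c^m$. We prove
the following by induction on the odd number $j\le N$.
\begin{quote}
$(*)_j$\quad $jL\in C_j$, and none of $L,2L,\dots,jL$ is the critical value of
a class of odd degree $>j$.
\end{quote}

By (\ref{eq:values}) we have $C_1=\{L\}$. Since $\ind(c)\ge1$,
Lemma~\ref{lem:circle}(b) gives $(*)_1$.

Let $j\ge3$. By (\ref{eq:values}) and $(*)_{j-2}$ we have
$C_j\subset\{(j-1)L,jL\}$. Both $c^{j-1}$ and $c^j$ are longer than $(j-1)\pi$,
so both have index $\ge j$ by Lemma~\ref{lem:index}. Hence
Lemma~\ref{lem:circle} applies to every non-zero class of degree $j$. As
$\dim H_j(\La)=2$, part (a) shows that $C_j$ has more than one element.
Therefore $C_j=\{(j-1)L,jL\}$. Part (b), applied to these two values, and
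$(*)_{j-2}$ now give $(*)_j$.

Finally $(*)_N$ and (\ref{eq:values}) yield $NL\le(N+1)\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Put $a=\sqrt\delta\,(\la+1)/\la>1$ and measure lengths with the metric
$\sqrt\delta\,F$. Its flag curvature is at least $1$, and by
Theorem~\ref{thm:loop} its geodesic loops have length at least $a\pi$. A
shortest closed geodesic $c_1$ has $L(c_1)\le2\pi$ by
Theorem~\ref{thm:second}. It is simple, since a self-intersection would divide
it into two geodesic loops, each longer than $\pi$.

Let $N$ be the least odd integer greater than $1/(a-1)$. Then
$NL(c_1)\ge Na\pi>(N+1)\pi$. Theorem~\ref{thm:second} provides a closed
geodesic $c_2$, geometrically distinct from $c_1$, with
$$
L(c_1)\le L(c_2)\le(N+1)\pi\le\Big(\frac1{a-1}+3\Big)\pi.
$$
Dividing by $\sqrt\delta$ gives the bounds for $F$.
\end{proof}

\section{Proof of Theorem~\ref{thm:loop}}
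\label{sec:loop}

Put $\ell=\pi+\pi/\la$ and $D=\{X\in TS^2\,;\,F(X)<\pi\}$. Since $K\le1$,
geodesics shorter than $\pi$ have no conjugate points. So the map
$$
\Phi:D\to S^2\times S^2,\qquad\Phi(X)=(p,\exp_pX)\quad\mbox{for }X\in T_pS^2,
$$
is a local $C^1$-diffeomorphism. By a {\em lift} of a piecewise smooth curve
$\gamma$ starting at $p$ we mean a curve $X$ in $D\cap T_pS^2$, starting at
$0$, with $\exp_p\circ X=\gamma$. Lifts are unique. By the Gauss lemma
$F(X(t))\le L(\gamma|[0,t])$ as long as the lift is defined. Hence every curve
shorter than $\pi$ has a lift, and this lift depends continuously on the curve.

Call a polygon $\gamma\in P^{<\ell}$ {\em liftable} if it has a lift which ends
at $0$. Point curves are liftable. A geodesic loop $t\mapsto\exp_p(tY)$ is not,
because its lift has to follow the ray $tY$, which either leaves $D$ or ends at
$Y\ne0$.

We claim that the liftable polygons form an open and closed subset of
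$P^{<\ell}$. Given $\gamma_0\in P^{<\ell}$, choose $t$ such that
$$
L(\gamma|[0,t])<\pi\,,\qquad L(\gamma|[t,1])<\pi/\la
$$
for $\gamma=\gamma_0$, and hence for all $\gamma$ in a neighbourhood of
$\gamma_0$. The first arc and the reverse of the second arc both run from
$\gamma(0)$ to $\gamma(t)$, and both are shorter than $\pi$. Let $X_+(\gamma)$
and $X_-(\gamma)$ be the end points of their lifts. By uniqueness of lifts,
$\gamma$ is liftable if and only if $X_+(\gamma)=X_-(\gamma)$. The maps $X_\pm$
are continuous, $\Phi\circ X_+=\Phi\circ X_-$, and $\Phi$ is locally injective.
So the set where $X_+=X_-$ is open and closed in the neighbourhood, which
proves the claim.

Now suppose that there is a geodesic loop of length $\ell'<\ell$. Then the
non-liftable polygons with $f\le\ell'$ form a non-empty compact set. Let $c$
minimize $f$ on this set. It is not a point curve, and it is a local minimum of
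$f$ on $P$, because all nearby polygons are non-liftable. So $c$ is a closed
geodesic of index $0$. Since $K>0$, this contradicts Lemma~\ref{lem:index}.
\hfill$\Box$

\end{document}
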